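\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\OO{{\mathcal O}}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\g{\mathfrak g}
\def\G{\mathcal G}
\def\F{\mathcal F}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\baselineskip=16pt

\begin{center}
{\Large\bf Restriction Theorems for Parahoric Torsors\\ in Arbitrary Characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the semistable and stable restriction theorems for parahoric torsors on a smooth projective variety $X$ over an algebraically closed field of any characteristic. The generic group is an arbitrary reductive group over $k(X)$, possibly non-split and wildly ramified. The weights are arbitrary real cocharacters, and the torsor may carry a meromorphic Higgs field or connection. The conclusion holds for every smooth curve cut out by hypersurfaces of a large degree $d$ that avoids a fixed subset of codimension two. The main tool concerns an arbitrary projective morphism $Y\to X$: a section over such a curve whose normalized height is at most $\varepsilon d$ extends to a rational section over $X$.
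\end{abstract}

2020 Mathematics Subject Classification: 14J60, 14D20, 14L15\\

key words: parahoric torsor, reductive group scheme, semistability, height

\section{Introduction}

A semistable or stable sheaf on a polarized variety keeps this property on a general complete intersection curve of large degree. This theorem of Mehta and Ramanathan \cite{MR1,MR2} is the standard way of passing from curves to higher dimensions. For stable bundles, Bogomolov \cite{Bo} and, in all characteristics, Langer \cite{La1} showed that one can restrict to every smooth divisor of large degree. There are versions for Higgs sheaves (Simpson \cite{Si}, Langer \cite{La2}), for complex parabolic Higgs sheaves (Mochizuki \cite{Mo}), and for principal bundles under a constant reductive group (Biswas and G\'omez \cite{BG} in characteristic zero, Gurjar \cite{Gu} for general curves in any characteristic).

On curves, stability has been developed well beyond constant groups. Behrend \cite{Be} treated reductive group schemes, and Balaji--Seshadri \cite{BS}, Boalch \cite{Boa} and Heinloth \cite{He} treated parahoric objects. Balaji and Pandey \cite{BP} have constructed Bruhat--Tits group schemes over bases of higher dimension. As far as we know, the restriction theorems have remained open in this setting. The usual reductions to vector bundles are not available. In characteristic $p$ the adjoint representation does not preserve semistability, and a tame cover removes neither wild ramification, nor denominators divisible by $p$, nor irrational weights.

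We prove both restriction theorems with no condition on the characteristic, the group or the weights (Theorems \ref{semistable} and \ref{stable}). They hold for all smooth curves of type $(d,\dots,d)$, $d\gg0$, outside a fixed subset of codimension two. In fact, every parabolic reduction on such a curve whose normalized degree lies above a given bound is the restriction of a reduction on $X$ (Proposition \ref{lift}).

This follows from a statement which involves no groups (Theorem \ref{extension}): for any projective morphism $Y\to X$, sections of small height over the curve extend to $X$. For maps to $\P^1$ in characteristic zero, results of this kind are due to Serrano \cite{Se} and Paoletti \cite{Pa}. Graber, Harris, Mazur and Starr \cite{GHMS} treat sections of unrestricted height over very general curves, and obtain pseudosections instead of sections. Our proof is a dimension count followed by two known steps: lifting by the Enriques--Severi lemma, as in \cite{MR1}, and the observation, used for flag bundles in \cite{Gu}, that equations of small degree which hold on the curve hold on $X$.

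Section 2 contains the definitions and a criterion for semistability. In section 3 we prove the extension theorem. In section 4 we compare the degree of a parabolic subgroup with that of its restriction. The semistable and stable restriction theorems are proved in sections 5 and 6.

\section{Preliminaries}

Let $k$ be algebraically closed. Let $X$ be a smooth projective variety over $k$ of dimension $n\ge2$, with very ample divisor $H$ and function field $K$. An open set is {\it large} if its complement has codimension at least two. Reductive groups are connected.

\bigskip
\centerline{\bf Complete intersection curves}
\medskip

A {\it curve of type $d$} is a smooth curve which is the scheme-theoretic intersection of $n-1$ members of $|dH|$.

\begin{lemma}\label{ES}
Let $V$ be a vector bundle on $X$. If $d$ is large, then $H^0(X,V(m))\to H^0(C,V(m)|_C)$ is bijective for every curve $C$ of type $d$ and every $m\le d/2$.
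\end{lemma}

\begin{proof}
The Koszul resolution of the ideal of $C$ has terms which are sums of copies of $\OO(-jd)$, for $1\le j\le n-1$. By Serre duality and Serre vanishing, $H^i(X,V(-l))=0$ for $i<n$ and $l\ge d/2$, once $d$ is large.
\end{proof}

In particular, for large $d$ such curves are connected, and none of them lies in a given proper closed subset of $X$.

\begin{lemma}\label{base}
Let $\mathfrak b$ be the base ideal of a space of sections of a line bundle $L$, and suppose that $V(\mathfrak b)$ has codimension at least two. If $C\not\subset V(\mathfrak b)$ is a curve of type $d$, then
$$\sum_{c\in C}\ord_c(\mathfrak b)\le (L\cdot H^{n-1})^2\,d^{\,n-2}.$$
\end{lemma}

\begin{proof}
Choose a section $s$ in the space which is not zero on $C$, and another section $s'$ which vanishes on no component of $\dv s$. The scheme $Z=V(s,s')$ is empty or a local complete intersection of codimension two, and $Z\cap C$ is finite. Hence $n-2$ general linear combinations of the equations of $C$ cut $Z$ in a finite scheme, of length $d^{n-2}L^2\cdot H^{n-2}$. This scheme contains $C\cap V(\mathfrak b)$, whose length is the sum in the statement. By the Hodge index theorem, $(L^2\cdot H^{n-2})H^n\le(L\cdot H^{n-1})^2$.
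\end{proof}

\bigskip
\centerline{\bf Parahoric structures}
\medskip

The rest of this section applies to smooth projective curves as well as to $X$. As in \cite{Be}, we work with the automorphism group of a torsor, whose parabolic subgroups correspond to the parabolic reductions of the torsor.

Let $G$ be a reductive group over $K$. Choose a finite Galois extension $K'/K$, with group $\Gamma$, which splits $G$. Let $\pi:X'\to X$ be the normalization of $X$ in $K'$. Let $G_0\supset B_0\supset T_0$ be the corresponding reductive group over $k$, with a Borel subgroup and a maximal torus. A {\it splitting} is an isomorphism $g:(G_0)_{K'}\to G_{K'}$. The group $\Gamma$ acts on the splittings and on $\g'=\Lie G_{K'}$.

Fix a basis $(e_i)$ of $\Lie G_0$ consisting of root vectors and a basis of $\Lie T_0$, and let $\alpha_i$ be the weight of $e_i$. Put $e_I=\bigwedge_{i\in I}e_i$ and $\alpha_I=\sum_{i\in I}\alpha_i$. We use the same letter $v$ for a prime divisor of $X'$ and for its valuation. For a splitting $g$ and $\theta\in X_*(T_0)\otimes\R$, define an additive norm on each $\bigwedge^r\g'$ by
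$$\nu_{v,g,\theta}\Big(\sum_I c_I\,g(e_I)\Big)=\min_I\big(v(c_I)+\langle\alpha_I,\theta\rangle\big).$$
The norm on $\g'$ determines those on its exterior powers. It is the Moy--Prasad filtration of the point $g\cdot\theta$ of the Bruhat--Tits building at $v$.

\begin{definition}
A {\rm parahoric structure} on $G$ is a $\Gamma$-invariant family $(\nu_v)$ of norms of the above form, indexed by the prime divisors of $X'$, such that for one (hence every) splitting $g$ we have $\nu_v=\nu_{v,g,0}$ for almost all $v$.
\end{definition}

A reductive group scheme on a large open subset of $X$ gives such a structure, with all $\theta=0$. A torsor under a parahoric group scheme, together with its weights, gives a point in the building of its generic automorphism group $G$ at each prime divisor of $X$. The images of these points in the buildings over $K'$ form a parahoric structure. No assumption is made on the ramification of $\pi$.

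Let $P$ be a parabolic subgroup of $G_{K'}$ and let $w$ generate $\det\Lie P$. Put
\begin{equation}\label{degree}
W(w)=\sum_v\nu_v(w)\,v,\qquad \deg P=\frac1{|\Gamma|}\,W(w)\cdot(\pi^*H)^{n-1}.
\end{equation}
This is the parabolic degree of $\Lie P$. It is independent of $w$ and invariant under $\Gamma$, and $\deg G=0$. For a reductive group scheme on a curve it is the degree used in \cite{Be}. Since only finitely many $\theta$ are needed, $|\Gamma|\deg P$ lies in a fixed finite union of cosets of $\mathbb Z$ in $\R$. So there is $\eta>0$ such that
\begin{equation}\label{gap}
\deg P>-\eta\quad\Longrightarrow\quad\deg P\ge0 .
\end{equation}

Let $\lambda\in k$. A {\it $\lambda$-connection} on $G$ assigns to each splitting $g$, equivariantly for $\Gamma$, a form $A_g\in\Lie(G_0^{\rm ad})\otimes\Omega_{K'/k}$ such that
$$A_{g\varphi}={\rm Ad}(\varphi)^{-1}A_g+\lambda\,\varphi^{-1}d\varphi\qquad\text{for }\varphi\in\Aut(G_0)(K').$$
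A meromorphic Higgs field ($\lambda=0$) or connection ($\lambda=1$) on a torsor induces one. We need no condition on poles or integrability. A parabolic $P$ is {\it invariant} if, for one (hence every) splitting $g$ such that $g^{-1}(P)$ is defined over $k$, the form $A_g$ takes values in the Lie algebra of the image of $g^{-1}(P)$ in $G_0^{\rm ad}$.

From now on $G$ carries a parahoric structure and a $\lambda$-connection. Plain parahoric torsors are the case $\lambda=0$, $A=0$, in which every parabolic is invariant.

\begin{definition}
$G$ is {\rm semistable} (resp. {\rm stable}) if $\deg P\le0$ (resp. $\deg P<0$) for every proper invariant parabolic subgroup $P$ defined over $K$.
\end{definition}

\bigskip
\centerline{\bf A criterion for semistability}
\medskip

The next two lemmas are weighted forms of the convexity underlying Behrend's complementary polyhedra \cite{Be}. For a parabolic $Q$ containing a given split maximal torus, let $\chi_Q$ be the sum of its roots.

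\begin{lemma}\label{iwasawa}
Let $g$ be a splitting. There is a linear form $\delta$ on the real span of the roots such that $\deg Q\le\langle\chi_Q,\delta\rangle$ for every parabolic $Q\supset g(T_0)$ of $G_{K'}$, with equality if $Q\supset g(B_0)$.
\end{lemma}

\begin{proof}
Write $\nu_v=\nu_{v,g\varphi,\theta}$. An automorphism over $k$ which preserves $T_0$ only changes $\theta$, so we may take $\varphi\in G_0^{\rm ad}(K')$. The root elements $u_\alpha(c)$ with $v(c)+\langle\alpha,\theta\rangle\ge0$ generate a group $S$ such that $\nu_{v,g's,\theta}=\nu_{v,g',\theta}$ for all splittings $g'$ and all $s\in S$. The Iwasawa decomposition \cite[(7.3.1)]{BrT} says that
$$G_0^{\rm ad}(K')=B_0^{\rm ad}(K')\,N(k)\,S,$$
where $N$ is the normalizer of the maximal torus. Hence $\nu_v=\nu_{v,gb,\theta'}$ for some $b\in B_0^{\rm ad}(K')$ and some $\theta'$. For almost all $v$ we take $b=1$ and $\theta'=0$.

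Let $t$ be the torus component of $b$ and put $\langle\chi,\delta_v\rangle=\langle\chi,\theta'\rangle-v(\chi(t))$. The line $\det\Lie Q$ is generated by some $g(e_I)$, with $\alpha_I=\chi_Q$. The coefficient of $e_I$ in $b^{-1}e_I$ is $\chi_Q(t)^{-1}$, and there is no other term if $Q\supset g(B_0)$. Thus $\nu_v(g(e_I))\le\langle\chi_Q,\delta_v\rangle$, with equality in the latter case. Now sum over $v$ as in (\ref{degree}).
\end{proof}

Two parabolics $P,Q$ of $G_{K'}$ contain a common split maximal torus, and
$$Q_P=(P\cap Q)\,R_u(P)$$
is a parabolic contained in $P$ \cite[4.4]{BoT}. If $P$ and $Q$ are defined over $K$, so is $Q_P$. If they are invariant, so is $Q_P$, as one sees in a splitting adapted to the common torus. Every parabolic containing an invariant parabolic is invariant. Below, ``maximal'' means maximal among the proper parabolics of $G_{K'}$.

\begin{lemma}\label{convex}
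Let $P$ and $Q$ be parabolics of $G_{K'}$.

{\rm (a)} $\deg P$ is a linear combination, with strictly positive coefficients, of the degrees of the maximal parabolics containing $P$.

{\rm (b)} $\deg Q\le\sum_i m_i\deg P_i$, where the $P_i$ are the maximal parabolics containing $Q_P$, and $m_i\ge0$ whenever $P_i\not\supset P$.
\end{lemma}

\begin{proof}
Choose a splitting $g$ with $g(T_0)\subset P\cap Q$ and $g(B_0)\subset Q_P$. For a simple root $\alpha$, let $\omega_\alpha$ be the fundamental weight and $P_\alpha$ the standard maximal parabolic. By Lemma \ref{iwasawa}, $\deg P_\alpha$ is a positive multiple of $\langle\omega_\alpha,\delta\rangle$. Since $\chi_P$ is a strictly positive combination of those $\omega_\alpha$ with $P_\alpha\supset P$, we get (a).

For (b), write $\chi_Q=\sum_\alpha\langle\chi_Q,\alpha^\vee\rangle\omega_\alpha$. Recall that $\langle\chi_Q,\beta^\vee\rangle\ge0$ for every root $\beta$ of $Q$. Inside the Levi factor of $P$, the groups $Q$ and $Q_P$ have the same roots. If $P_\alpha\not\supset P$, then $\alpha$ is a root of that Levi factor, hence of $Q$, so its coefficient is non-negative. If $P_\alpha\not\supset Q_P$, then $-\alpha$ is also a root of $Q$, so the coefficient is zero. Apply Lemma \ref{iwasawa}.
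\end{proof}

We shall use (a) in the following way. Suppose a maximal parabolic $P_1$ contains a parabolic defined over $K$. Then $P_1^\Gamma:=\bigcap_{\gamma\in\Gamma}\gamma P_1$ is a parabolic defined over $K$, and the maximal parabolics containing it are the $\gamma P_1$. Hence
\begin{equation}\label{orbit}
\deg P_1^\Gamma\ \text{ is a positive multiple of }\ \deg P_1 .
\end{equation}

\begin{proposition}\label{criterion}
Let $P$ be an invariant parabolic defined over $K$. Suppose that

{\rm (i)} every parabolic over $K$ containing $P$ has degree zero, and

{\rm (ii)} every invariant parabolic over $K$ contained in $P$ has degree $\le0$.

\noindent Then $G$ is semistable. Conversely, if $G$ is semistable and $\deg P=0$, then {\rm (i)} holds.
\end{proposition}

\begin{proof}
By (i) and (\ref{orbit}), all maximal parabolics containing $P$ have degree zero. Let $Q$ be an invariant parabolic over $K$, and let $P_1$ be a maximal parabolic containing $Q_P$ but not $P$. The group $R=P\cap P_1^\Gamma$ contains $Q_P$, so it is an invariant parabolic over $K$. By (ii), $\deg R\le0$. The maximal parabolics containing $R$ are those containing $P$ and the conjugates of $P_1$. So Lemma \ref{convex}(a) gives $\deg P_1\le0$. Lemma \ref{convex}(b) now gives $\deg Q\le0$.

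For the converse, semistability and (\ref{orbit}) show that all maximal parabolics containing $P$ have degree $\le0$. As $\deg P=0$, Lemma \ref{convex}(a) forces these degrees to vanish, and then yields (i).
\end{proof}

\section{An extension argument}

Let $Y\to X$ be a morphism of projective $k$-schemes, $M$ an ample line bundle on $Y$, and $\F\subset\Omega_{Y/k}$ a coherent subsheaf. A rational section $\sigma$ of $Y\to X$ is defined on a large open set. Let $\tau:C\to Y$ be a section over a curve of type $d$. The {\it heights} of $\sigma$ and $\tau$ are
$$h_M(\sigma)=\sigma^*M\cdot H^{n-1},\qquad h_M(\tau)=d^{\,1-n}\deg\tau^*M .$$
We call $\sigma$ {\it horizontal} if $\sigma^*\F\to\Omega_X$ is generically zero. We call $\tau$ horizontal if $\tau^*\F\to\Omega_C$ is zero.

\begin{theorem}\label{extension}
There is $\varepsilon>0$ with the following property. Let $C$ be a curve of type $d\ge1/\varepsilon$, and let $\tau$ be a section over $C$ with $h_M(\tau)\le\varepsilon d$. Then there is a rational section $\sigma$, defined at the generic point of $C$, such that
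$$\sigma|_C=\tau\qquad\text{and}\qquad h_M(\sigma)\le2h_M(\tau).$$
If $\tau$ is horizontal, so is $\sigma$.
\end{theorem}

\begin{proof}
Replacing $M$ by a power, we may assume that $Y$ is closed in $X\times\P^N$ and that $M$ is the pullback of $\OO_{\P^N}(1)$. Let $\widetilde\F$ be the inverse image of $\F$ in $\Omega_{X\times\P^N}$. Fix $e\ge1$ such that $I_Y(e,e)$ and $\widetilde\F(e,e)$ are globally generated. Put
$$m=\Big\lfloor\frac d{4eH^n}\Big\rfloor .$$
Choose $\varepsilon\le(4eH^n)^{-n}/n!$ so small that $d\ge1/\varepsilon$ implies $d\ge4e$ and the conclusion of Lemma \ref{ES} for $\OO_X$ and $\Omega_X$. Then $e(m+1)\le d/2$ and $mH^n\le d/2$.

Write $\tau=(\tau_0:\dots:\tau_N)$ with $\tau_i\in H^0(C,\tau^*M)$ and, say, $\tau_0\ne0$. We have
$$\deg(\dv\tau_0)\le\varepsilon d^{\,n}<\frac{(m+1)^n}{n!}\le\binom{m+n}n\le h^0(X,\OO(m)).$$
So some non-zero $F_0\in H^0(X,\OO(m))$ vanishes on the subscheme $\dv\tau_0$ of $C$. By Lemma \ref{ES}, $F_0|_C\ne0$, and the regular sections $F_0\tau_i/\tau_0$ of $\OO_C(m)$ lift to sections $F_i$ on $X$. Put $\sigma=(F_0:\dots:F_N)$. It is defined at the generic point of $C$ and restricts to $\tau$.

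If $\Phi\in H^0(I_Y(e,e))$, then $\Phi(F_0,\dots,F_N)$ is a section of $\OO_X(e(m+1))$ which vanishes on $C$. It is zero by Lemma \ref{ES}. Thus $\sigma$ is a rational section of $Y$.

Removing the common divisor of the $F_i$ shows that $h_M(\sigma)\le mH^n\le d/2$. Let $\mathfrak b$ be the remaining base ideal. By Lemma \ref{base},
$$h_M(\tau)=h_M(\sigma)-d^{\,1-n}\sum_c\ord_c\mathfrak b\ \ge\ h_M(\sigma)-\frac{h_M(\sigma)^2}d\ \ge\ \frac12h_M(\sigma).$$

Finally, let $\tau$ be horizontal and let $\omega\in H^0(\widetilde\F(e,e))$. Substituting the $F_i$ in $\omega$ gives a section $\beta$ of $\Omega_X(e(m+1))$ whose image in $\Omega_C(e(m+1))$ is zero. Hence $\beta|_C$ is a section of the twisted conormal bundle $\OO_C(e(m+1)-d)^{\oplus(n-1)}$, and so it vanishes. By Lemma \ref{ES}, $\beta=0$. Thus $\sigma$ is horizontal.
\end{proof}

\begin{remark}
The range $h_M(\tau)\le\varepsilon d$ has the best possible order. A smooth conic bundle with no rational section becomes a ruled surface over $C$. By Nagata \cite{Na}, this surface has a section whose self-intersection is at most the genus of $C$. The genus is $O(d^n)$, so this section has height $O(d)$.
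\end{remark}

\begin{lemma}\label{connected}
Suppose $\pi$ is \'etale over a dense open set $U_0$. For large $d$ and every curve $C$ of type $d$, the curve $\pi^{-1}(C\cap U_0)$ is non-empty and connected.
\end{lemma}

\begin{proof}
It is non-empty by Lemma \ref{ES}. Let $\Gamma_1$ be the stabilizer of a component. Then $X'/\Gamma_1\to X$ has a section over $C$, of height $H^n$ with respect to the pullback of $H$. There are finitely many subgroups of $\Gamma$, so for large $d$ Theorem \ref{extension} gives a rational section. Hence $\Gamma_1=\Gamma$.
\end{proof}

\section{Comparison of degrees}

We first say precisely how a parahoric structure is restricted.

A {\it chart} consists of a smooth open set $U'_a\subset X'$, a splitting $g_a$, and a divisor $\theta_a=\sum\theta_a(v)\,v$ with coefficients in $X_*(T_0)\otimes\R$, such that $\nu_v=\nu_{v,g_a,\theta_a(v)}$ for all $v$ meeting $U'_a$. Every point of codimension one lies in a chart. So we can fix a large open set $U\subset X$ and a finite $\Gamma$-stable set of charts covering $\pi^{-1}(U)$.

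Fix also a dense affine open set $U_0\subset U$ over which $\pi$ is \'etale and $G$ extends to a reductive group scheme $\G$ with free Lie algebra. Shrinking $U_0$, we may assume that over $U_0'=\pi^{-1}(U_0)$ the $g_a$ are isomorphisms of group schemes, the $A_{g_a}$ are regular, and the $\theta_a$ are zero. We may then enlarge every chart so that it contains $U_0'$.

Let $C\subset U$ be a curve of type $d$, with $d$ large. By Lemma \ref{connected}, $\pi^{-1}(C\cap U_0)$ completes to a connected smooth projective curve $C'$, Galois over $C$ with group $\Gamma$. Let $G_C$ be the fibre of $\G$ at the generic point of $C$. It is split by $k(C')$. For a point $c'\in C'$ mapping into $U'_a$, put
$$\nu_{c'}=\nu_{c',\,g_a|_{C'},\,\ord_{c'}\theta_a}.$$
This does not depend on the chart. Indeed, write $g_b(e_j)=\sum_if_{ij}\,g_a(e_i)$. The $f_{ij}$ are regular on $U'_0$, and for $f_{ij}\neq0$ the real divisor $\dv f_{ij}+\langle\alpha_i,\theta_a\rangle-\langle\alpha_j,\theta_b\rangle$ is effective on $U'_a\cap U'_b$. It stays effective on $C'$ unless $f_{ij}|_{C'}=0$. This gives one inequality between the two norms, and symmetry gives the other.

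We thus get a parahoric structure on $G_C$. Pulling back the forms $A_{g_a}$ gives a $\lambda$-connection. We call $G_C$, with these data, the {\it restriction} of $G$ to $C$.

\medskip
\noindent{\bf Notation}: Degrees of parabolics of $G_C$ will be divided by $d^{\,n-1}$, as heights are.
\medskip

Let $Y_0\to U_0$ be the smooth projective scheme of parabolic subgroups of $\G$ \cite[XXVI, \S3]{SGA}. Fix a basis of $\Lie\G$. On each component of $Y_0$, the Pl\"ucker coordinates of $\Lie P$ define a morphism to some $U_0\times\P^N$. It is finite, because $(\det\Lie P)^{-1}$ is the anticanonical bundle on the fibres of $Y_0\to U_0$, which is ample. Normalize the closure of the image in $X\times\P^N$ in the function field of the component. The disjoint union of the results is a projective $X$-scheme $Y$ extending $Y_0$, and the pullback $M$ of $\OO(1,1)$ is ample on it.

Parabolics of $G$ are the rational sections of $Y$, and parabolics of $G_C$ are the sections over $C$. In both cases we write $h(P)=h_M(P)-H^n$ for the height of the Pl\"ucker point. If the section given by $P$ is defined at the generic point of $C$, it gives a parabolic $P|_C$ of $G_C$.

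\begin{proposition}\label{compare}
Let $C\subset U$ range over the curves of type $d$, for all large $d$.

{\rm (a)} There is a constant $c_0$ such that $\deg Q\le c_0-h(Q)$ for every parabolic $Q$ of $G_C$.

{\rm (b)} For every $b$ there is a constant $c_1$ such that
$$0\le\deg P|_C-\deg P\le c_1/d$$
whenever $P$ is a parabolic of $G$ with $h(P)\le b$ and $P|_C$ is defined.

{\rm (c)} For each parabolic $P$ of $G$ there is a closed set $Z(P)$ of codimension at least two such that, if $C\cap Z(P)=\emptyset$, then $P|_C$ is defined and $\deg P|_C=\deg P$.
\end{proposition}

\begin{proof}
For a vector $w$ in an exterior power of the Lie algebra, let $w_I$ be its coordinates in the fixed basis, and $w^a_I$ those in the basis $g_a(e_I)$. Choose an effective divisor $E$ supported on $X\setminus U_0$ such that $\pi^*E$ bounds the poles of all the matrices relating these coordinates, the poles of their inverses, and all the divisors $\pm\langle\alpha_I,\theta_a\rangle$. Then
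\begin{equation}\label{bounded}
\big|\nu_v(w)-\min_Iv(w_I)\big|\le2\ord_v\pi^*E .
\end{equation}
The same holds on $C'$, with points $c'$ in place of $v$. Summing over $c'$ gives (a), with $c_0=2E\cdot H^{n-1}$.

Now suppose that $P|_C$ is defined. Choose $w$, over $K$, generating $\det\Lie P$ at the generic point of $C$. The real divisor $W=W(w)$ is $\Gamma$-invariant, so $W=\pi^*W_0$ for a real divisor $W_0$ on $X$. The support of $W_0$ does not contain $C$, and $\deg P=W_0\cdot H^{n-1}$. For $w^a_I\neq0$, consider on $U'_a$ the real divisor
$$N_{a,I}=\dv w^a_I+\langle\alpha_I,\theta_a\rangle-W .$$
For fixed $a$, these divisors are effective, have no common component, and do not all contain the image of $C'$. If $c'$ maps into $U'_a$, then
$$\epsilon(c'):=\nu_{c'}(w|_{C'})-\ord_{c'}W=\min_I\ord_{c'}N_{a,I}\ge0 .$$
Summing over $c'$, we get
\begin{equation}\label{excess}
\deg P|_C-\deg P=\frac1{|\Gamma|\,d^{\,n-1}}\sum_{c'}\epsilon(c').
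\end{equation}
This proves the first inequality of (b). The $N_{a,I}$ do not depend on the choice of $w$. So (c) holds with $Z(P)$ the union of the indeterminacy locus of the section $P$ and the closures of the sets $\pi(\bigcap_I{\rm Supp}\,N_{a,I})$.

It remains to bound the sum in (\ref{excess}) when $h(P)\le b$. Put $\Delta=\min_I\dv w_I$, a divisor on $X$ with $\Delta\cdot H^{n-1}=-h(P)$. Let $D_{a,I}$ be the closure in $X'$ of the round-up of $N_{a,I}$. By (\ref{bounded}),
$$D_{a,I}\le\dv w^a_I-\pi^*\Delta+3\pi^*E,$$
the right side being an effective integral divisor on all of $X'$. So the degree of $D_{a,I}$ is bounded in terms of $b$.

Embed $X'$ by a multiple of $\pi^*H$. A subvariety of projective space of degree $r$ is cut out, as a set, by forms of degree $r$. Taking products of such forms, we find $l$, depending only on $b$, such that the sections $f$ of $\pi^*\OO(l)$ with $\dv f\ge D_{a,I}$ have no common zero outside $D_{a,I}$. Let $\Lambda_a$ be the span of these sections as $I$ varies. Its base locus has codimension at least two and does not contain the image of $C'$. Every $f\in\Lambda_a$ satisfies $\ord_{c'}f\ge\epsilon(c')$ at the points $c'$ mapping into $U'_a$.

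Choose $f\in\Lambda_a$ which is not zero on $C'$. Then choose $f'\in\Lambda_a$ which vanishes on no $\Gamma$-conjugate of a component of $\dv f$. The norms $F_a=\prod_\gamma\gamma f$ and $F'_a=\prod_\gamma\gamma f'$ are sections of $\OO_X(l|\Gamma|)$ without a common component. Since the image of $C'$ is $\Gamma$-stable, $F_a|_C\ne0$. By Lemma \ref{base},
$$\sum_{c'}\epsilon(c')\le|\Gamma|\sum_a\sum_{c\in C}\min(\ord_cF_a,\ord_cF'_a)\le|\Gamma|\sum_a(l|\Gamma|H^n)^2\,d^{\,n-2}.$$
Together with (\ref{excess}), this proves (b).
\end{proof}

\begin{proposition}\label{lift}
Let $T$ be a closed subscheme of $Y_0|_{U_1}$, for a dense open set $U_1\subset U_0$, and let $b\in\R$. There are constants $d_0$ and $c$ with the following property. Let $C\subset U$ be a curve of type $d\ge d_0$, and let $Q\in T(k(C))$ be an invariant parabolic of $G_C$ with $\deg Q\ge b$. Then $Q=P|_C$ for an invariant parabolic $P\in T(K)$, and
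$$\deg Q-c/d\le\deg P\le\deg Q .$$
\end{proposition}

\begin{proof}
The $\lambda$-connection induces a homomorphism $\Theta:T_{Y_0}\to T_{Y_0/U_0}$ as follows. Over $U_0'$, a splitting $g_a$ identifies $Y_0$ with the product of $U_0'$ and the variety of parabolics of $G_0$. At a point $(x,y)$ of this product, put
$$\Theta(\xi,\zeta)=\lambda\zeta+A_{g_a}(\xi)\cdot y .$$
The transformation rule for $A$ shows that $\Theta$ descends to $Y_0$. It also shows that a parabolic is invariant if and only if its section $\sigma$ satisfies $\Theta\circ d\sigma=0$. The same is true over $C$. Extend the image of the dual of $\Theta$ to a coherent subsheaf $\F\subset\Omega_Y$. Invariant parabolics then correspond to horizontal sections.

By Proposition \ref{compare}(a), $h_M(Q)\le c_0-b+H^n$. Apply Theorem \ref{extension} to the closure of $T$ in $Y$ and the image of $\F$ in its sheaf of differentials. For large $d$ it gives an invariant $P\in T(K)$ with $P|_C=Q$ and $h_M(P)\le2(c_0-b+H^n)$. Now apply Proposition \ref{compare}(b).
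\end{proof}

\section{Semistable Restriction Theorem}

\begin{theorem}\label{semistable}
Let $G$ be a reductive group over $k(X)$ with a parahoric structure and a $\lambda$-connection. Suppose that $G$ is semistable. Then there are an integer $d_0$ and a closed set $Z\supset X\setminus U$ of codimension at least two such that $G_C$ is semistable for every curve $C$ of type $d\ge d_0$ disjoint from $Z$. In particular, this holds for a general curve of type $d\ge d_0$.
\end{theorem}

\begin{proof}
Among the invariant parabolics over $K$ of degree zero, which include $G$ itself, choose a minimal one $P$. By the converse part of Proposition \ref{criterion}, each of the finitely many parabolics $P'\supset P$ over $K$ has degree zero. Let $Z$ be the union of $X\setminus U$ and the sets $Z(P')$ of Proposition \ref{compare}(c). Let $C$ be a curve of large type $d$ disjoint from $Z$. We check the two conditions of Proposition \ref{criterion} for the invariant parabolic $P|_C$ of $G_C$.

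The parabolics over $K$ containing $P$ correspond to the $\Gamma$-stable sets of simple roots outside the Levi factor of $P$. By Lemma \ref{connected}, the Galois group of $k(C')/k(C)$ is again $\Gamma$, and it acts in the same way on the simple roots. Hence every parabolic of $G_C$ containing $P|_C$ is one of the $P'|_C$. These have degree zero by the choice of $Z$. This is condition (i).

Let $U_1\subset U_0$ be a dense open set over which $P$ extends to a parabolic subgroup scheme. Let $T$ be the closed subscheme of $Y_0|_{U_1}$ of parabolics contained in $P$ and of smaller dimension. Suppose an invariant parabolic $Q\subsetneq P|_C$ of $G_C$ has $\deg Q\ge0$. Proposition \ref{lift}, with $b=0$, gives an invariant parabolic $P_1\subsetneq P$ over $K$ with $\deg P_1\ge-c/d$. For $d>c/\eta$, (\ref{gap}) and semistability give $\deg P_1=0$. This contradicts the minimality of $P$. So condition (ii) holds, and $G_C$ is semistable.

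Finally, a general intersection of $n-1$ members of $|dH|$ is smooth and misses $Z$.
\end{proof}

\section{Stable Restriction Theorem}

In the stable case no further subset has to be removed.

\begin{theorem}\label{stable}
Let $G$ be a reductive group over $k(X)$ with a parahoric structure and a $\lambda$-connection, and let $U$ be a large open set covered by charts as in section 4. Suppose that $G$ is stable. Then there is an integer $d_0$ such that $G_C$ is stable for every curve $C\subset U$ of type $d\ge d_0$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{lift} with $b=0$ and with $T\subset Y_0$ the scheme of proper parabolics. Enlarge $d_0$ so that $d_0>c/\eta$. Suppose $G_C$ has a proper invariant parabolic of non-negative degree. Then $G$ has a proper invariant parabolic $P$ with $\deg P\ge-c/d>-\eta$. By (\ref{gap}), $\deg P\ge0$, which contradicts stability.
\end{proof}

\begin{remark}
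Both theorems have converses. Suppose an invariant parabolic $P$ violates semistability (resp. stability) of $G$. For large $d$, Lemma \ref{ES} shows that $P|_C$ is defined for every curve $C\subset U$ of type $d$. By Proposition \ref{compare}(b), $\deg P|_C\ge\deg P$. So $G_C$ is not semistable (resp. not stable).
\end{remark}

\end{document}
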